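\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\f}{\mathfrak f}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\bD}{\mathbf D}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Der}{Der}

\title{The essential dimension of free nilpotent groups of prime exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_{n,c}(p)$ be the free group of rank $n$ in the variety of groups of exponent $p$ and nilpotency class at most $c$. Its essential dimension over $\mathbb C$ is the least dimension of a faithful complex representation. This number has so far been computed only for small values of $c$.

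We first prove that for all $n$ and $c$ it is given by a single polynomial in $p$, as soon as $p$ exceeds a bound that depends only on $c$. The coefficients are differences of ranks of explicit integer matrices.

Our main result determines the degree of this polynomial asymptotically. The degree is $c/2+O(c^{3/4})$ when $n\ge c$, and it is asymptotic to $c/(2\log_n c)$ when $n$ is fixed.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $\rdim(G)$ be the least dimension of a faithful complex representation of $G$. Karpenko and Merkurjev~\cite{KM} proved that if $G$ is a $p$-group, then $\rdim(G)$ equals the essential dimension of $G$ over every field that contains a primitive $p$-th root of unity. In this paper we study this number for the relatively free nilpotent groups of exponent $p$.

Fix $n,c\ge2$. For a commutative ring $K$, let $L(K)=\bigoplus_{i\ge1}L_i(K)$ be the free Lie algebra over $K$ on $n$ generators, and let $\f_{n,c}(K)$ be its quotient by $\bigoplus_{i>c}L_i(K)$. The rank of $L_i(K)$ is given by Witt's formula
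\[
\ell_i=\frac1i\sum_{d\mid i}\mu(d)\,n^{i/d}.
\]
If $q$ is a power of a prime $p>c$, the Lazard correspondence~\cite{Khu} turns $\f_{n,c}(\F_q)$ into a finite $p$-group, which we denote by $G_{n,c}(q)$. The group $G_{n,c}(p)$ is the largest $n$-generator group of exponent $p$ and class at most $c$.

The problem of computing $\rdim(G_{n,c}(q))$ was taken up by Bardestani, Mallahi-Karai and Salmasian~\cite{BMS}. Using the orbit method, they expressed the faithful dimension of the group attached to a nilpotent Lie ring as the solution of a rank minimization problem, and showed that it need not be a polynomial in $q$. For $G_{n,c}(q)$ they obtained formulas when $c\le3$, and when $n=2$ and $c\le6$. The general case was left open. The corresponding problem for the largest metabelian quotient of $G_{n,c}(q)$ was solved in~\cite{BMRS}; over $\F_p$ the answer is linear in $p$, whatever the class. Conjugacy classes of $G_{n,c}(q)$, and its characters in some cases, were enumerated by O'Brien and Voll~\cite{OV}.

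Our first result holds in every rank and class.

\begin{theorem}\label{thm:poly}
For every $c\ge2$ there exist a constant $M(c)$ and polynomials $g_{n,c}(T)$, for $n\ge2$, with non-negative integer coefficients, such that
\[
\rdim(G_{n,c}(q))=\nu\,g_{n,c}(q)
\]
whenever $q=p^\nu$ and $p>M(c)$. For fixed $c$, each coefficient of $g_{n,c}$ is a polynomial in $n$.
\end{theorem}

The polynomial $g_{n,c}$ is given by~\eqref{eq:g} below. Set
\[
\delta(n,c):=\deg g_{n,c}.
\]
Thus, for fixed $n$ and $c$, the essential dimension of $G_{n,c}(p)$ has order of magnitude $p^{\delta(n,c)}$. The derived length of the group only forces $\delta(n,c)$ to grow like $\log c$. Our main result shows that it grows much faster, and gives the rate.

\begin{theorem}\label{thm:degree}
Let $n,c\ge2$, and let $a$ be an integer with $1\le a\le c$.
\begin{itemize}
\item[(a)] If $\ell_a\ge\lfloor c/a\rfloor$, then $\delta(n,c)\ge\frac12\lfloor c/a\rfloor-1$.
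\item[(b)] We always have $\delta(n,c)\le \dfrac{c}{2a}+\ell_1+\dots+\ell_{a-1}+20\,c^{3/4}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:asymp}
The ratio of $\delta(n,c)$ to $c/(1+\log_nc)$ lies between two positive absolute constants. Moreover, the following hold.
\begin{itemize}
\item[(a)] If $n\ge c$, then $c/2-1\le\delta(n,c)\le c/2+20\,c^{3/4}$.
\item[(b)] If $c\to\infty$ and $\log n=o(\log c)$, in particular if $n$ is fixed, then
\[
\delta(n,c)\sim\frac{c}{2\log_nc}.
\]
\item[(c)] If $c\to\infty$ and $\log_nc$ tends to a real number $\tau\notin\Z$, then $\delta(n,c)\sim c/(2\lceil\tau\rceil)$.
\end{itemize}
\end{corollary}

We do not obtain a closed formula for the individual coefficients of $g_{n,c}$ in general, nor the exact value of $\delta(n,c)$. In Section~\ref{sec:small} we write down $g_{n,4}$ and $g_{n,5}$ for all $n$.

We now outline the proofs. As in~\cite{BMS}, the orbit method reduces the problem to finding the linear span of those functionals on $L_c$ whose commutator form has rank at most $2r$. We show that these functionals arise by evaluating Lie polynomials on weighted homogeneous vector fields in at most $r+1$ variables. They are therefore parametrized by affine spaces over $\Z$, which gives Theorem~\ref{thm:poly}. It also turns Theorem~\ref{thm:degree} into a question about identities of such vector fields. For the lower bound we show that a suitable polynomial alternating in $k$ elements needs about $k/2$ variables. For the upper bound we show that any Lie polynomial can be shortened by two letters at an average cost of about one variable. When the polynomial is alternating in the letters of each weight, this is done with a large Heisenberg algebra. In both bounds we encode alternation by odd elements with Grassmann coefficients. This device is standard in the theory of polynomial identities~\cite{Kem}, and it was applied to vector fields by Dzhumadil'daev~\cite{Dzh}.

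\section{Polynomiality and weighted vector fields}\label{sec:poly}

In this section we prove Theorem~\ref{thm:poly}. Let $K$ be a field. For a linear functional $\lambda$ on a Lie algebra over $K$, we write $\rk\lambda$ for the rank of the alternating form
\[
B_\lambda(v,w):=\lambda([v,w]).
\]
We regard elements of $L_c(K)^*$ as functionals on $\f_{n,c}(K)$ that vanish in degrees less than $c$. For $r\ge0$ set
\[
X_r(K):=\operatorname{span}_K\{\lambda\in L_c(K)^*:\rk\lambda\le2r\},\qquad d_r(K):=\dim_KX_r(K).
\]
Note that $d_0(K)=0$, and that $d_r(K)=\ell_c$ for large $r$.

We use the orbit method in the following form; see~\cite{Kaz,BS}. Let $q$ be a power of a prime $p>c$, and fix a non-trivial additive character $\psi$ of $\F_q$. The irreducible representations of $G_{n,c}(q)$ correspond bijectively to the coadjoint orbits in $\f_{n,c}(\F_q)^*$. The representation attached to the orbit of $\lambda$ has dimension $q^{(\rk\lambda)/2}$, and the centre acts on it by $\psi\circ\lambda$.

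The next lemma is a form of the rank minimization principle of~\cite{BMS}. We include the proof, since we need it for all $p>c$.

\begin{lemma}\label{lem:greedy}
If $q=p^\nu$ and $p>c$, then
\[
\rdim(G_{n,c}(q))=\nu\sum_{r\ge1}\bigl(d_r(\F_q)-d_{r-1}(\F_q)\bigr)q^r.
\]
\end{lemma}

\begin{proof}
We omit $\F_q$ from the notation. For $\lambda\in\f_{n,c}^*$, let $\lambda_c$ be its restriction to $L_c$. We claim that $\rk\lambda\ge\rk\lambda_c$. Let $C$ be a graded complement of the radical of $B_{\lambda_c}$. If $0\ne w\in C$ has lowest component $w_i$, choose $w'\in C_{c-i}$ with $\lambda_c([w_i,w'])\ne0$. Then $\lambda([w,w'])=\lambda_c([w_i,w'])\ne0$. So $B_\lambda$ is non-degenerate on $C$, which proves the claim.

The centre of $G_{n,c}(q)$ is $L_c$, and a representation of a $p$-group is faithful if and only if it is faithful on the centre. Hence a representation is faithful if and only if the functionals $\lambda_c$ of its irreducible constituents span $L_c^*$ over $\F_p$.

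Let $N_r$ be the number of constituents of dimension at least $q^r$ in a faithful representation. By the claim, the other constituents have $\lambda_c\in X_{r-1}$. Therefore $N_0\ge\nu\ell_c$, and $N_r\ge\nu(\ell_c-d_{r-1})$ for $r\ge1$. The dimension of the representation is
\[
N_0+\sum_{r\ge1}N_r(q^r-q^{r-1})\ge\nu\sum_{r\ge1}(d_r-d_{r-1})q^r.
\]
The functionals of rank at most $2r$ are stable under scalars, so they span $X_r$ over $\F_p$. Extend an $\F_p$-basis of $X_{r-1}$ to one of $X_r$ by such functionals, for $r=1,2,\dots$. The sum of the corresponding representations is faithful and attains the bound.
\end{proof}

Let $\mathbf a=(a_1,\dots,a_r)$ be a tuple of integers with $1\le a_i\le c/2$, and put $a_0:=c$. Grade $K[x_0,\dots,x_r]$ by giving $x_i$ weight $a_i$. Let $\mathcal D_{\mathbf a}(K)$ be the finite dimensional space of derivations of this ring that lower weights by exactly one. A tuple $\bD=(D_1,\dots,D_n)\in\mathcal D_{\mathbf a}(K)^n$ defines an action of $L(K)$ by derivations, in which $L_i(K)$ lowers weights by $i$. We obtain a functional
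\[
\lambda_{\bD}\in L_c(K)^*,\qquad \lambda_{\bD}(f):=f(D_1,\dots,D_n)\,x_0.
\]
The converse part of the following proposition uses the realization of a Lie algebra by derivations of a coinduced algebra; see~\cite{Bla}.

\begin{proposition}\label{prop:fields}
Assume that $K$ has characteristic $0$ or $p>c$. If $\mathbf a$ has length $r$ and $\bD\in\mathcal D_{\mathbf a}(K)^n$, then $\rk\lambda_{\bD}\le2r$. Conversely, every non-zero $\lambda\in L_c(K)^*$ of rank $2r$ equals $\lambda_{\bD}$ for some $\mathbf a$ of length $r$ and some $\bD\in\mathcal D_{\mathbf a}(K)^n$.
\end{proposition}

\begin{proof}
The elements of $L_1\oplus\dots\oplus L_{c-1}$ whose vector fields vanish at the origin form a graded subspace of codimension at most $r$, since the coefficient of $\partial/\partial x_0$ has no constant term. The bracket of two such vector fields also vanishes at the origin. Together with $L_c$, they therefore span an isotropic subspace for $B_{\lambda_\bD}$. Hence $\rk\lambda_\bD\le2r$.

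For the converse, let $R$ be the radical of $B_\lambda$. It is a graded subalgebra of $\f_{n,c}$. Define a graded subspace $\h$ by
\[
\h_i:=R_i\quad(i<c/2),\qquad \h_i:=L_i\quad(c/2<i<c),\qquad \h_c:=\ker\lambda,
\]
and, if $c$ is even, let $\h_{c/2}$ be a maximal isotropic subspace of $L_{c/2}$. Then $\h$ is a subalgebra. As $B_\lambda$ pairs $L_i$ with $L_{c-i}$, the codimension of $\h$ is $r+1$. Choose a homogeneous basis $e_0,\dots,e_r$ of a complement, with $e_0\in L_c$ and $\lambda(e_0)=1$. Let $a_i$ be the degree of $e_i$.

Let $U$ be the enveloping algebra of $\f_{n,c}$, and let $A$ be the graded dual of $U/\h U$. The coproduct of $U$ makes $A$ a commutative algebra. The Lie algebra acts on $A$ by derivations, through $(w\xi)(u)=\xi(uw)$. The ordered monomials $e^\alpha$ form a basis of $U/\h U$. If $\xi_\alpha$ is the dual basis and $x_i$ is its member dual to $e_i$, then $x^\alpha=\alpha!\,\xi_\alpha$. Our assumption on $K$ shows that $A$ agrees with $K[x_0,\dots,x_r]$ in weights at most $c$. In these weights the generators of $\f_{n,c}$ therefore act as elements $D_1,\dots,D_n$ of $\mathcal D_{\mathbf a}(K)$. For $f\in L_c$ we get $\lambda_\bD(f)=(fx_0)(1)=x_0(f)=\lambda(f)$.
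\end{proof}

We now define an integer matrix $M_r$. Write $D_1,\dots,D_n$ as linear combinations of the monomial vector fields in $\mathcal D_{\mathbf a}$, with indeterminate coefficients. For $f\in L_c(\Z)$, the value $\lambda_\bD(f)$ is then a form of degree $c$ over $\Z$ in these indeterminates. The columns of $M_r$ are indexed by a multihomogeneous basis of $L_c(\Z)$. The rows are indexed by the pairs consisting of a tuple $\mathbf a$ of length at most $r$ and a monomial of degree $c$ in the corresponding indeterminates. The entry in the column of $f$ is the coefficient of that monomial in $\lambda_\bD(f)$. Set
\begin{equation}\label{eq:g}
g_{n,c}(T):=\sum_{r\ge1}\bigl(\operatorname{rank}_\Q M_r-\operatorname{rank}_\Q M_{r-1}\bigr)T^r.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $K$ have characteristic $0$ or $p>c$. A form of degree $c$ that vanishes at all $K$-points is zero. By Proposition~\ref{prop:fields}, the annihilator of $X_r(K)$ is therefore the kernel of $M_r$ over $K$. Thus $d_r(K)=\operatorname{rank}_KM_r$.

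The matrix $M_r$ is block diagonal, with one block for each multidegree $(m_1,\dots,m_n)$ of total degree $c$. For a suitable choice of the basis, a block depends only on $r$ and on the sequence of non-zero $m_i$, which is a composition of $c$. A composition with $j$ parts occurs $\binom nj$ times. Hence $\operatorname{rank}_\Q M_r$ is a polynomial in $n$.

There are finitely many compositions of $c$, and their blocks have full column rank over $\Q$ for large $r$. So there is $M(c)\ge c$ such that all blocks, for all $r$, keep their rank modulo every prime $p>M(c)$. The theorem now follows from Lemma~\ref{lem:greedy}.
\end{proof}

From now on we work over $\Q$. For $0\ne f\in L_c$ define
\begin{equation}\label{eq:r}
r(f):=\min\{\tfrac12\rk\lambda:\ \lambda\in L_c^*,\ \lambda(f)\ne0\}.
\end{equation}
Since $\delta(n,c)$ is the least $r$ with $X_r(\Q)=L_c^*$, we have
\begin{equation}\label{eq:delta}
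\delta(n,c)=\max\{r(f):0\ne f\in L_c\}.
\end{equation}
We will also use the Shirshov--Witt theorem~\cite{Reu}, by which $L_{\ge a}:=\bigoplus_{i\ge a}L_i$ is a free Lie algebra. Any homogeneous basis of a graded complement of its derived algebra generates it freely.

\section{The lower bound for $\delta(n,c)$}\label{sec:lower}

In this section we prove Theorem~\ref{thm:degree}(a). It follows from the next identity.

\begin{proposition}\label{prop:identity}
Let $w_1,\dots,w_k\in L_a$ and $y\in L_b$, where $ka+b=c$. Set
\begin{equation}\label{eq:standard}
f:=\sum_{\sigma\in S_k}\sgn(\sigma)\,[w_{\sigma(1)},[w_{\sigma(2)},\dots,[w_{\sigma(k)},y]\dots]].
\end{equation}
If $\lambda\in L_c^*$ has rank $2r$ and $k>2r+1$, then $\lambda(f)=0$.
\end{proposition}

By Proposition~\ref{prop:fields} we may assume that $\lambda=\lambda_\bD$, so that $L$ acts on $A=\Q[x_0,\dots,x_r]$. Let $\Lambda$ be the exterior algebra on $\theta_1,\dots,\theta_k$. On $\Lambda\otimes A$ we have the odd derivation $\gamma:=\sum_i\theta_i\otimes w_i$ and the even derivation $y$. They lower weights by $a$ and $b$, respectively. If $u$ is a word in $\gamma$ and $y$, and $h\in A$ is homogeneous of the same weight as $u$, put
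\[
\langle u,h\rangle:=u(1\otimes h)\in\Lambda.
\]
The degree of this element is the number of letters $\gamma$ in $u$. We will use two rules.
\begin{itemize}
\item[(i)] $\langle u\gamma,h\rangle=\sum_i\pm\,\theta_i\langle u,w_ih\rangle$ and $\langle uy,h\rangle=\langle u,yh\rangle$.
\item[(ii)] $\langle u,hh'\rangle$ is a linear combination of products $\langle u',h\rangle\langle u'',h'\rangle$, where $u'$ and $u''$ are complementary subsequences of $u$ with the same weights as $h$ and $h'$.
\end{itemize}
Rule (ii) is the Leibniz rule. The terms in which the weights do not match vanish, because one factor then has negative weight.

Suppose that $1\le i\le r$ and $a_i=ma$ for an integer $m$. We then set $\omega_i:=\langle\gamma^m,x_i\rangle\in\Lambda^m$, and if $m$ is odd we call $x_i$ and $\omega_i$ \emph{odd}. Let $s$ be the number of odd variables. Rules (i) and (ii) show that
\begin{equation}\label{eq:expand}
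\omega_i\in\Lambda^1\cdot\operatorname{span}\{\text{products of $\omega$'s of total degree $m-1$}\}.
\end{equation}

\begin{lemma}\label{lem:odd}
Consider a product of $\omega$'s that has total degree $j$ and has $o$ odd factors. If $j+o>2s$, then the product is zero.
\end{lemma}

\begin{proof}
Let $s_m$ be the number of odd variables of weight at most $ma$. We show by induction on $m$ that the product vanishes if all its factors have degree at most $m$ and $j+o>2s_m$. For $m=0$ the product is empty, and there is nothing to prove.

Let $e$ be the number of factors of degree exactly $m$. Expand each of them by~\eqref{eq:expand}. This writes the product as a $\Lambda$-linear combination of products of total degree $j'=j-e$, whose factors have degree less than $m$. Let $o'$ be the number of odd factors in one of them.

If $m$ is even, each expansion creates at least one odd factor. Hence $j'+o'\ge j+o>2s_{m-1}$, and induction applies.

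Suppose that $m$ is odd. If $e>s_m-s_{m-1}$, the original product has a repeated odd factor and is zero. Otherwise $o'\ge o-e$ gives $j'+o'>2s_m-2e\ge2s_{m-1}$, and induction applies again.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
The element $\theta_1\cdots\theta_k\otimes f$ acts as the $k$-fold supercommutator of $\gamma$ with $y$. So it suffices to prove that $\langle u,x_0\rangle=0$ for every word $u$ with $k$ letters $\gamma$ and one letter $y$.

Call an element $\langle u',x_i\rangle$ \emph{marked} if $u'$ contains $y$. If $u'$ ends in $\gamma$, rules (i) and (ii) express it as a $\Lambda^1$-linear combination of products of one marked element and some $\omega$'s. If $u'$ ends in $y$, they express it as a linear combination of products of $\omega$'s.

Starting from $\langle u,x_0\rangle$, expand the marked factor repeatedly until none is left. Each resulting term is obtained in the following way. The marked factor passes through variables
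\[
x_0=x_{i_0},\ x_{i_1},\ \dots,\ x_{i_l}
\]
of strictly decreasing weights. The term is the product of an element of $\Lambda^l$ with a product $\Omega$ of $\omega$'s of total degree $k-l$.

The $\omega$'s created in the step from $x_{i_{t-1}}$ to $x_{i_t}$ have total degree $(a_{i_{t-1}}-a_{i_t})/a-1$. If both variables are odd, this number is odd, so the step creates an odd factor of $\Omega$. At most $r-s$ of the variables $x_{i_1},\dots,x_{i_l}$ fail to be odd, and each of them takes part in at most two steps. The variable $x_0$ takes part in at most one step. So the number $o$ of odd factors of $\Omega$ is at least $l-2(r-s)-1$. It follows that
\[
(k-l)+o\ge k-2r-1+2s>2s,
\]
and $\Omega=0$ by Lemma~\ref{lem:odd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(a)]
Put $k:=\lfloor c/a\rfloor-1$ and $b:=c-ka$, so that $a\le b<2a$. Since $\ell_a\ge k+1$ and $\ell_b\ge1$, there are linearly independent elements $w_1,\dots,w_k\in L_a$ and $y\in L_b$. Their degrees are less than $2a$, so they belong to a free generating set of $L_{\ge a}$. Hence the element $f$ of~\eqref{eq:standard} is non-zero. Proposition~\ref{prop:identity} gives $r(f)\ge(k-1)/2$, and we conclude by~\eqref{eq:delta}.
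\end{proof}

\section{The upper bound for $\delta(n,c)$}\label{sec:upper}

For the upper bound we must allow generators of different weights. By a \emph{weighted free Lie algebra} we mean a free Lie algebra $F$ over $\Q$ whose generators carry positive integer weights, with finitely many generators of each weight. A Lie monomial then has a \emph{weight}, and also a \emph{degree}, which is its number of letters. If $0\ne f\in F$ is homogeneous of weight $c$, we define $r(f)$ as in~\eqref{eq:r}, using functionals on $F$ that are supported in weight $c$. Our goal is the following estimate.

\begin{proposition}\label{prop:half}
Let $f\ne0$ be an element of weight $c$ in a weighted free Lie algebra. If $f$ is a linear combination of monomials of degree at most $k$, then
\[
r(f)\le k/2+20\,c^{3/4}.
\]
\end{proposition}

The proof shortens $f$ step by step, by means of the next lemma.

\begin{lemma}\label{lem:reduce}
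Let $F$ and $F'$ be weighted free Lie algebras, and let $\m\subseteq F$ be a weight-graded subalgebra of codimension at most $j$. Let $\varepsilon:\m\to F'$ be a weight-preserving homomorphism. If $f\in\m$ has weight $c$ and $\varepsilon(f)\ne0$, then $r(f)\le j+r(\varepsilon(f))$.
\end{lemma}

\begin{proof}
Choose $\lambda'$ attaining $r(\varepsilon(f))$, and extend $\lambda'\circ\varepsilon$ to a functional $\lambda$ on $F$ supported in weight $c$. The restriction of $B_\lambda$ to $\m$ has rank at most $\rk\lambda'$. Hence $\rk\lambda\le\rk\lambda'+2j$.
\end{proof}

We will apply the lemma in the following situation. Let $P$ be a polynomial ring in $j$ variables. Give each variable a negative weight, and the corresponding partial derivative the opposite weight. Let
\begin{equation}\label{eq:phi}
\varphi:F\longrightarrow\Der(P)\ltimes(P\otimes F')
\end{equation}
be a weight-preserving homomorphism. The elements of $F$ whose image in $\Der(P)$ vanishes at the origin form a graded subalgebra $\m$ of codimension at most $j$. Evaluating the second component of $\varphi$ at the origin is a homomorphism $\m\to F'$. So if $\varphi(f)$ lies in $P\otimes F'$ and has value $f'\ne0$ at the origin, then
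\begin{equation}\label{eq:step}
r(f)\le j+r(f').
\end{equation}

Two further remarks will be needed. First, suppose that $f_1\ne0$ is a linear combination of images of $f$ under weight-preserving homomorphisms. Pulling back functionals shows that $r(f)\le r(f_1)$. This applies to the full linearization of a non-zero multihomogeneous component of $f$. So when bounding $r(f)$ from above, we may assume that $f=f(v_1,\dots,v_k)$ is multilinear.

Second, recall Lazard's elimination theorem~\cite{Reu}. In the free Lie algebra on $\{z\}\cup X$, the ideal generated by $X$ is free on the elements $(\ad z)^mx$, for $x\in X$ and $m\ge0$. Correspondingly, each element of the free associative algebra on $\{z\}\cup X$ is uniquely of the form $\sum_ig_iz^i$, where the $g_i$ are non-commutative polynomials in the $(\ad z)^mx$.

\begin{lemma}\label{lem:easy}
Let $f(v_1,\dots,v_k)\ne0$ be multilinear of weight $c$.
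\begin{itemize}
\item[(a)] We have $r(f)\le k-1$.
\item[(b)] Suppose that $k\ge3$, and that $f$ is not antisymmetric in some pair of variables of equal weight. Then there is $f'\ne0$ of weight $c$ and degree $k-2$ such that $r(f)\le1+r(f')$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (b). Say that the pair is $v_1,v_2$, of weight $a$. Then $f(z,z,v_3,\dots,v_k)$ is a non-zero Lie polynomial of degree $k-2$ in the elements $(\ad z)^mv_j$. Let $F'$ be free on generators $v_{j,m}$ of weight $\wt(v_j)+ma$. In~\eqref{eq:phi} take $P=\Q[t]$ and
\[
\varphi(v_1)=\varphi(v_2)=\partial_t,\qquad \varphi(v_j)=\sum_{m=0}^2\frac{t^m}{m!}\,v_{j,m}\quad(j\ge3).
\]
The value of $\varphi(f)$ at the origin is the same Lie polynomial in the $v_{j,m}$. So (b) follows from~\eqref{eq:step}.

For (a), note that $r(f)=0$ if $k=1$. If $k\ge2$, use the same construction, but send only $v_1$ to $\partial_t$. This lowers the degree by one at a cost of one, and (a) follows by induction.
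\end{proof}

The next lemma treats the remaining case, and is the main step of the proof.

\begin{lemma}\label{lem:heis}
Let $f(v_1,\dots,v_k)\ne0$ be multilinear of weight $c$, with $k\ge3$. Suppose that $f$ is antisymmetric in every pair of variables of equal weight. Then there exist an integer $e\ge k^4/(32c^3)$ and an element $f'\ne0$ of weight $c$ and degree $k-2e$ such that
\[
r(f)\le e+1+r(f').
\]
\end{lemma}

\begin{proof}
Let $k_d$ be the number of variables of weight $d$. We only consider weights $d$ with $k_d>0$.

\emph{Step 1: passing to odd letters.} Write $f=\sum_{\sigma\in S_k}\alpha_\sigma[v_{\sigma(1)},[v_{\sigma(2)},\dots,v_{\sigma(k)}]\dots]$. In the free associative superalgebra on odd letters $\gamma_d$, define
\[
\bar f:=\sum_\sigma\sgn(\sigma)\,\alpha_\sigma\,[\gamma_{\wt v_{\sigma(1)}},[\gamma_{\wt v_{\sigma(2)}},\dots,\gamma_{\wt v_{\sigma(k)}}]\dots].
\]
Here and in the rest of the proof, brackets in a superalgebra are supercommutators. The polynomial $\bar f$ is homogeneous of degree $k_d$ in $\gamma_d$.

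Let $R$ be an associative algebra, and let $\Lambda$ be an exterior algebra on generators $\theta_i$. Suppose that $\Gamma_d=\sum_{i\in I_d}\theta_i\otimes\rho_i\in\Lambda\otimes R$, where the $I_d$ are disjoint finite sets. Since $[\theta\otimes\rho,\theta'\otimes\rho']=\theta\theta'\otimes[\rho,\rho']$ for homogeneous $\theta,\theta'\in\Lambda$, we have
\begin{equation}\label{eq:envelope}
\bar f(\Gamma)=\sum_\iota\theta_{\iota(1)}\cdots\theta_{\iota(k)}\otimes f(\rho_{\iota(1)},\dots,\rho_{\iota(k)}),
\end{equation}
where the sum is over the injective maps $\iota$ with $\iota(j)\in I_{\wt v_j}$. For $\Gamma_d=\sum_{\wt v_j=d}\theta_j\otimes v_j$, the right hand side equals $(\prod_dk_d!)\,\theta_1\cdots\theta_k\otimes f$. In particular $\bar f\ne0$.

\emph{Step 2: a frequent even letter.} Choose $a$ with $k_a$ maximal. Set
\[
z_a:=\gamma_a^2,\qquad z_d:=[\gamma_a,\gamma_d]\quad(d\ne a).
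\]
Let $Y$ consist of all the $z_d$ and of the $\gamma_d$ with $d\ne a$, and let $E$ be the associative subalgebra generated by $Y$. We have $[\gamma_a,z_a]=0$, and $[\gamma_a,z_d]=[z_a,\gamma_d]$ for $d\ne a$. So $E$ is stable under the supercommutator with each letter. It also contains the supercommutator of any two letters. Hence $\bar f\in E$. Fix an expression of $\bar f$ as a non-commutative polynomial $\Phi$ in the elements of $Y$, in which every monomial has degree $k_d$ in $\gamma_d$ for all $d$.

Let $e$ be the largest number of times that one of the $z_d$ occurs in a monomial of $\Phi$. Say that this maximum is attained by $z:=z_b$.

To estimate $e$, observe that if $N$ positive integers have sum at most $c$, and no value occurs more than $m$ times, then $m\ge N^2/(2c)$. Indeed, the $i$-th smallest is at least $i/m$. Applied to the weights of the $v_j$, this gives $k_a\ge k^2/(2c)$. A monomial of $\Phi$ has at least $k_a/2$ factors of the form $z_d$, and the $z_d$ have pairwise distinct weights $a+d$. A second application gives
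\[
e\ge\frac{k_a^2}{8c}\ge\frac{k^4}{32c^3}.
\]

\emph{Step 3: a Heisenberg substitution.} Let $P=\Q[s_1,\dots,s_e,t]$, where each $\partial_{s_i}$ has weight $a$ and $\partial_t$ has weight $a+b$. Then $s_i\partial_t$ has weight $b$. Let $F'$ be free on generators $v_{j,m}$ of weight $\wt(v_j)+m(a+b)$, for $1\le j\le k$ and $0\le m\le e$. Set
\[
\tilde v_j:=\sum_{m=0}^e\frac{t^m}{m!}\,v_{j,m}\in P\otimes F'.
\]
Let $R$ be the algebra of polynomial differential operators on $P$, tensored with the enveloping algebra of $F'$. It contains $\Der(P)\ltimes(P\otimes F')$. With independent exterior generators $\theta_j,\theta'_i,\theta''_i$, put
\[
\tilde\Gamma_d:=\sum_{\wt v_j=d}\theta_j\otimes\tilde v_j,\qquad
D:=\sum_{i=1}^e\theta_i'\otimes\partial_{s_i},\qquad
D':=\sum_{i=1}^e\theta_i''\otimes s_i\partial_t.
\]
Let $\Gamma$ be obtained from $\tilde\Gamma$ by adding $D$ to $\tilde\Gamma_a$ and $D'$ to $\tilde\Gamma_b$. If $a=b$, both are added to $\tilde\Gamma_a$. We have
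\[
D^2=D'^2=[D,\tilde\Gamma_d]=0,\qquad [D,D']=\omega\,\partial_t,\quad\text{where }\omega:=\sum_{i=1}^e\theta_i'\theta_i''.
\]
Moreover, $D'$ and $[D',\tilde\Gamma_d]$ do not involve the $\partial_{s_i}$, and they vanish at $s=0$.

It follows that the elements $x(\Gamma)$, for $x\in Y$, do not involve the $\partial_{s_i}$. On such operators, setting $s=0$ is an algebra homomorphism. It sends
\[
z(\Gamma)\mapsto z(\tilde\Gamma)+\omega\,\partial_t,\qquad x(\Gamma)\mapsto x(\tilde\Gamma)\quad(x\in Y\setminus\{z\}).
\]
Let $g\ne0$ be the part of $\Phi$ of degree $e$ in $z$. Let $Q$ be the operator obtained from $g$ by substituting $\partial_t$ for $z$, and $x(\tilde\Gamma)$ for every other $x\in Y$. Since $e$ is the degree of $\Phi$ in $z$, the part of $\bar f(\Gamma)|_{s=0}$ that involves all the $\theta'_i$ and $\theta''_i$ is $\omega^eQ$. Note that $\omega^e\ne0$.

We compare this with~\eqref{eq:envelope}, whose terms are differential operators of order at most one. If $k=2e$, then $Q$ is a non-zero multiple of $\partial_t^{\,e}$ with $e\ge2$, which is impossible. So $k>2e$. In each term of~\eqref{eq:envelope} that contributes to $\omega^eQ$, exactly $2e$ arguments of $f$ are vector fields, and the other $k-2e$ are among the $\tilde v_j$. The value of $f$ in such a term has the form $\varphi(f)$ with $\varphi$ as in~\eqref{eq:phi}. It lies in $P\otimes F'$ and has degree $k-2e$. By~\eqref{eq:step}, it only remains to prove that one of these values is non-zero at the origin. For this it suffices to show that some coefficient of the differential operator $Q$ is non-zero at $t=0$.

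\emph{Step 4: non-vanishing.} Write $g=\sum_ig_iz^i$, where the $g_i$ are polynomials in the $(\ad z)^mx$ for $x\in Y\setminus\{z\}$. Choose $i$ with $g_i\ne0$. The coefficient of $\partial_t^{\,i}$ in $Q$, at $t=0$, is obtained from $g_i$ by two substitutions. We check that neither of them kills it.

The first substitution takes values in the free associative algebra on letters $\gamma_{d,m}$, where $\gamma_{d,0}=\gamma_d$. It replaces $(\ad z)^mx$ by $\Delta^mx$, where $\Delta$ is the derivation with $\Delta\gamma_{d,m}=\gamma_{d,m+1}$. Order the letters so that $\gamma_{a,0}<\gamma_{a,1}<\cdots$ exceed all the others. Order words first by length and then lexicographically. For $d\ne a$, the leading words of $\Delta^m\gamma_d$, $\Delta^mz_d$ and $\Delta^mz_a$ are
\[
\gamma_{d,m},\qquad\gamma_{a,m}\gamma_{d,0},\qquad\gamma_{a,m}\gamma_{a,0}.
\]
None of these words is a prefix of another. So distinct monomials in the $\Delta^mx$ have distinct leading words, and the first substitution is injective.

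The second substitution replaces $\gamma_{d,m}$ by $\sum_{\wt v_j=d}\theta_j\otimes v_{j,m}$. Every word $\gamma_{d_1,m_1}\cdots\gamma_{d_l,m_l}$ that occurs has at most $k_d$ letters with first index $d$. We can therefore choose distinct $j_1,\dots,j_l$ with $\wt v_{j_h}=d_h$. The monomial $\theta_{j_1}\cdots\theta_{j_l}\otimes v_{j_1,m_1}\cdots v_{j_l,m_l}$ appears in the image of this word and of no other. So the images of these words are linearly independent, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:half}]
We may assume that $k\le c$. After linearizing, apply Lemma~\ref{lem:easy}(b) or Lemma~\ref{lem:heis}. Repeat this as long as the degree exceeds $\max(2,c^{3/4})$, and finish with Lemma~\ref{lem:easy}(a). The weight stays equal to $c$ throughout.

Each step before the last costs half the drop in degree, plus one if it uses Lemma~\ref{lem:heis}. If $k'$ is the final degree and $N$ is the number of uses of Lemma~\ref{lem:heis}, then
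\[
r(f)\le\frac{k-k'}2+N+k'-1\le\frac k2+\frac{c^{3/4}}2+N.
\]
While the degree lies in an interval $(H,2H]$, each use of Lemma~\ref{lem:heis} lowers it by at least $H^4/(16c^3)$. So there are at most $1+16c^3/H^3$ such uses. Summing over the values $H=2^ic^{3/4}<c$ with $i\ge0$, we obtain
\[
N\le1+\tfrac14\log_2c+\tfrac{128}{7}c^{3/4}\le\bigl(1+\tfrac{128}7\bigr)c^{3/4}.
\]
Since $\frac12+1+\frac{128}7<20$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(b)]
Let $0\ne f\in L_c$. The subalgebra $L_{\ge a}$ contains $f$ and has codimension $\ell_1+\dots+\ell_{a-1}$. It is a weighted free Lie algebra whose generators have weight at least $a$, so $f$ has degree at most $c/a$ in these generators. Apply Lemma~\ref{lem:reduce} with $\m=F'=L_{\ge a}$, and then Proposition~\ref{prop:half} and~\eqref{eq:delta}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymp}]
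Part (a) is the case $a=1$ of Theorem~\ref{thm:degree}. For the rest, let $c$ be large and set
\[
a_-:=\lceil\log_n(c/\log^2c)\rceil,\qquad a_+:=\lceil\log_n(2c)\rceil.
\]
Then $1\le a_-\le a_+\le\log_2(4c)$. Witt's formula gives $n^i/(2i)\le\ell_i\le n^i$. Hence $\ell_{a_+}\ge c/a_+$ and
\[
\ell_1+\dots+\ell_{a_--1}\le2n^{a_--1}\le2c/\log^2c.
\]
Theorem~\ref{thm:degree} now shows that
\[
(1-o(1))\frac c{2a_+}\le\delta(n,c)\le(1+o(1))\frac c{2a_-}
\]
as $c\to\infty$, uniformly in $n$. In case (b), both $a_-$ and $a_+$ are asymptotic to $\log_nc$. In case (c), both are eventually equal to $\lceil\tau\rceil$. In general both are within constant factors of $1+\log_nc$, which proves the first assertion for large $c$. For bounded $c$ it follows from $1\le\delta(n,c)\le c/2+20c^{3/4}$.
\end{proof}

\section{The faithful dimension in classes four and five}\label{sec:small}

We close by using Proposition~\ref{prop:fields} to compute $g_{n,c}$ in two cases. For a partition $\pi$, let $S_\pi$ be the corresponding Schur module of $\mathrm{GL}_n$, and let $s_\pi$ be its dimension. It is zero if $\pi$ has more than $n$ parts.

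\begin{proposition}
For all $n\ge2$ we have
\begin{align*}
g_{n,4}(T)&=s_{31}\,T+s_{211}\,T^2,\\
g_{n,5}(T)&=s_{41}\,T+(s_{32}+s_{311}+s_{221})\,T^2+s_{2111}\,T^3.
\end{align*}
\end{proposition}

\begin{proof}
Let $L''$ be the second derived algebra of $L$. It is classical~\cite{Reu} that $L_c/L_c''\cong S_{(c-1,1)}$, and that
\[
L_4''\cong S_{211},\qquad L_5''\cong S_{32}\oplus S_{311}\oplus S_{221}\oplus S_{2111}.
\]
The annihilator $J_r\subseteq L_c$ of $X_r(\Q)$ is a $\mathrm{GL}_n$-submodule, and $J_r$ decreases with $r$. If the entries of $\mathbf a$ are all equal, then $\mathcal D_{\mathbf a}$ generates a metabelian Lie algebra. Since $(\ad\partial_1)^{c-1}(x_1^{c-1}\partial_0)\ne0$, we get $J_1=L''_c$.

To compute $J_2$ it remains to consider $\mathbf a=(1,2)$. Let $X,Y,Z$ be the first three generators of $L$, put $W=[X,Y]$, and evaluate at $X=\partial_1$ and $Y=x_1\partial_2$. The following highest weight vectors then have non-zero values.
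\[
\begin{array}{lll}
S_{211}:&[W,[X,Z]],&\text{with }Z=x_1x_2\partial_0,\\
S_{311}:&[W,[X,[X,Z]]]-[[X,Z],[X,W]],&\text{with }Z=x_1^2x_2\partial_0,\\
S_{221}:&[W,[W,Z]]+[[X,Z],[Y,W]]-[[Y,Z],[X,W]],\quad&\text{with }Z=x_2^2\partial_0.
\end{array}
\]
The highest weight vector $[W,[X,W]]$ of $S_{32}$ is non-zero at $X=\partial_1$ and $Y=x_1\partial_2+x_1^2x_2\partial_0$. So $J_2=0$ for $c=4$, and $J_2\subseteq S_{2111}$ for $c=5$.

Let $c=5$ and $n\ge4$. The module $S_{2111}$ is spanned by the elements~\eqref{eq:standard} with $k=4$ and $a=b=1$. The space $\mathcal D_{(1,2)}$ has a basis consisting of $\partial_1$, $x_1\partial_2$ and three monomial multiples of $\partial_0$. A non-zero Lie monomial in this basis contains at most one multiple of $\partial_0$, so it involves at most three distinct basis elements. A polynomial alternating in four variables therefore vanishes on $\mathcal D_{(1,2)}$, and $J_2=S_{2111}$.

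Finally take $\mathbf a=(1,1,2)$. Evaluate~\eqref{eq:standard} at
\[
(w_1,w_2,w_3,w_4)=(\partial_1,\ x_1\partial_3,\ \partial_2,\ x_2\partial_3),\qquad y=x_3^2\partial_0.
\]
In the notation of Section~\ref{sec:lower} we have $\gamma^2=(\theta_1\theta_2+\theta_3\theta_4)\partial_3$, so the value is $2(\ad\partial_3)^2y=4\partial_0\ne0$. Thus~\eqref{eq:standard} is not an identity on $\mathcal D_{(1,1,2)}$. Neither is a highest weight vector of $S_{2111}$, which generates the same module and involves only four generators. Hence $J_3=0$.
\end{proof}

For $n=2$ this gives $3T$ and $4T+2T^2$, in agreement with~\cite{BMS}.

\end{document}
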